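\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}     {Theorem}[section]
\newtheorem{prop}    [thm]{Proposition}
\newtheorem{definition}  [thm]{Definition}
\newtheorem{cor}     [thm]{Corollary}
\newtheorem{lemma}   [thm]{Lemma}

\newcommand{\proof} {\noindent{\bf Proof. }}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\st}{{\rm st}}
\newcommand{\rh}{{\rm rh}}
\newcommand{\cG}{c_{\rm Gr}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\def\bar{\overline}

\begin{document}

\title{Holomorphic radius and symplectic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract.
We prove that if $r$ is less than the holomorphic radius of a domain
$G\subset\C^n$, then $G\times\C^N$ contains a symplectic ball of radius
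$r$ for large $N$. This replaces the cylinder in a non-squeezing theorem
of Sukhov and Tumanov by the smallest stable capacity. We also show that
the factor $\C^N$ cannot be dropped for any $n\ge2$, and that no single
$N$ serves for all $n$.

\section{Introduction}

A holomorphic curve of small area through the center of a symplectic
ball forces the ball to be small \cite{Gr}. This paper concerns the
converse for domains in $\C^n$: if all complex curves through a point
are large, is there a large symplectic ball? We show that the answer is
positive after stabilization and negative without it. No convexity,
boundedness, or boundary regularity is assumed.

We write $\B^n$ for the open unit ball of $\C^n$ and $\D$ for $\B^1$.
Domains carry the form $\omega_\st=\frac i2\sum dz_j\wedge d\bar z_j$.
The following notion is due to Sukhov and Tumanov \cite{SuTu}.

\begin{definition}
For a domain $G\subset\C^n$ with $0\in G$, let ${\cal O}^1_0(G)$ consist
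of all closed analytic sets $X\subset G$ of pure dimension one with
$0\in X$, and let $E(X)$ be the area of $X$. The holomorphic radius
$\rh(G)\in(0,\infty]$ is given by
$$
\pi\,\rh(G)^2=\inf\{E(X):X\in{\cal O}^1_0(G)\}.
$$
\end{definition}

\noindent
{\bf Example.}
By Lelong's inequality, $E(X)\ge\pi r^2$ for $X\in{\cal O}^1_0(r\B^n)$,
with equality only for linear discs (see \cite{Ch}). Thus
$\rh(r\B^n)=r$.
\bigskip

Theorem 1.2 of \cite{SuTu} states that $\rh(G)\le R$ whenever
$G\subset\C^2$ embeds symplectically in $R\D\times\C$. Our main result
turns this obstruction into an existence theorem.

\begin{thm}
\label{main}
Let $G\subset\C^n$ be a domain with $0\in G$, and let $0<r<\rh(G)$.
Then for some $N\ge0$ the ball $r\B^{n+N}$ embeds symplectically in
$G\times\C^N$.
\end{thm}

\begin{cor}
\label{capacity}
Let $c$ assign a number in $[0,\infty]$ to every domain in every $\C^m$.
Suppose that $c$ is monotone under equidimensional symplectic
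embeddings, that $c(r\B^m)=\pi r^2$, and that $c(G\times\C)\le c(G)$
for all $G$. Then $\pi\,\rh(G)^2\le c(G)$ whenever $0\in G$.
\end{cor}

The cylindrical capacity has these properties by Gromov's non-squeezing
theorem, and for it the corollary is the theorem of \cite{SuTu}.
The displacement energy \cite{Ho} is another example. Recall that the
{\it Gromov width} $\cG(G)$ of $G\subset\C^m$ is the supremum of
$\pi r^2$ over the balls $r\B^m$ that embed symplectically in $G$.
The function $\sup_N\cG(G\times\C^N)$ has the three properties and is
the smallest function that has them. Hence Theorem \ref{main} gives the
best bound of this type.

One would like to take $N=0$, that is, to prove
$\pi\,\rh(G)^2\le\cG(G)$. This inequality is false, already in $\C^2$.

\begin{thm}
\label{counter}
Let $N=0$ and $n\ge2$, or let $N\ge1$ and $n\ge2^{N+2}$. Then there is a
bounded domain $G\subset\C^n$ with $0\in G$ such that
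$$
\cG(G\times\C^N)<\pi\,\rh(G)^2.
$$
\end{thm}

Together the two theorems bear on the stability problem for capacities
\cite[Problem 11]{CHLS}.

\begin{cor}
For every $N$ there exist a bounded domain $G$ in some $\C^n$ and an
integer $N'>N$ such that $\cG(G\times\C^N)<\cG(G\times\C^{N'})$.
\end{cor}

Theorem \ref{main} follows at once from the more precise statement
below. We say that an irreducible curve has {\it genus zero} if its
normalization is homeomorphic to a planar domain.

\begin{thm}
\label{curve}
Let $G\subset\C^n$ be a domain with $0\in G$. Suppose that for no $N$
does $r\B^{n+N}$ embed symplectically in $G\times\C^N$. Then there is an
irreducible $X\in{\cal O}^1_0(G)$ of genus zero with $E(X)\le\pi r^2$.
\end{thm}

Earlier upper bounds for $\rh$ rest on theorems that produce a curve for
every almost complex structure. This is the idea behind Gromov's
symplectic width \cite{Gr2}, its comparison with the Floer--Hofer
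capacity by Hermann \cite{He}, and the elementary capacities of Hutchings
\cite{Hu}. In Theorem \ref{curve} the absence of a ball is the only
hypothesis. In the opposite direction, McDuff and Polterovich \cite{McP}
bound the Gromov width of a projective manifold from below by the
Seshadri constant, in which the area of a curve is divided by its
multiplicity. No such division occurs here. Optimal balls are known in
special domains, such as the real bidisc of \cite{SuTu} (see
\cite{Wo,Ra}) and symmetric polar products \cite{OA}. The observation
that a factor $\C$ can make room for large balls goes back to
Polterovich; see \cite{McS1,Gu}.

We obtain closed positive currents from the absence of balls by the
duality of Sullivan \cite{Su} and Harvey--Lawson \cite{HaLa}. The
difficulty is to pass from currents to curves. The extra coordinates let
us solve $\bar\partial$-equations on a current. We then imitate the
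classical argument that a meromorphic function has no more zeros than
poles, and finish with Siu's theorem \cite{Siu}. For Theorem
\ref{counter} we attach a thin bridge to a ball and apply a parametric
form of Gromov's two-ball theorem \cite{Gr} to a double cover.

The proof gives no estimate for $N$ in Theorem \ref{main}. We do not
know whether $N$ can be bounded in terms of $n$.

\section{Positive currents}

From now on $B(a)=\{\pi|z|^2<a\}$, in the dimension required by the
context.

Let $(M,J)$ be an almost complex manifold with a Riemannian metric in
which $J$ is bounded. For a real 2-form $\tau$ we write $\tau\ge0$ (resp.
$\tau>0$) if $\tau(V,JV)\ge0$ (resp. $>0$) for all $V\ne0$. Thus a closed
form $\tau>0$ is a symplectic form taming $J$. By a {\it positive
current} we mean a functional
$$
T(\tau)=\int\tau(V,JV)\,d\mu(V),
$$
where $\mu$ is a {\it finite} positive measure on the unit tangent
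bundle. Equivalently, $T$ is a 2-current of finite mass which is
nonnegative on forms $\tau\ge0$. It acts on bounded Borel forms.
Closedness and convergence of currents refer to compactly supported test
forms. We write $S\le T$ if $T-S$ is positive.

For a complex 1-form $\beta$ put
$|\beta|^2=|\beta(V)|^2+|\beta(JV)|^2$ and
$\|\beta\|_T^2=\int|\beta|^2d\mu$. The latter is the value of $T$ on a
2-form determined by $\beta$ and $J$, and
$|T(\beta\wedge\beta')|\le\|\beta\|_T\|\beta'\|_T$. For a complex
function $u$ put $\omega_u=\frac i2du\wedge d\bar u$. Then
\begin{equation}
\label{types}
|du|^2=|\partial u|^2+|\bar\partial u|^2,\qquad
2\omega_u(V,JV)=|\partial u|^2-|\bar\partial u|^2 .
\end{equation}
We set $d^cf=-\frac1{2\pi}df\circ J$, so that $dd^c\log|\zeta|$ is the
unit point mass on $\C$. Note that $df\wedge d^cg$ and $dg\wedge d^cf$
agree on complex lines.

\begin{lemma}
\label{stokes}
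Let the metric be complete and let $T$ be a closed positive current.
Let $\beta$ be a smooth 1-form such that, on $\supp T$, the form $\beta$
grows at most linearly and $d\beta$ is bounded. Then $T(d\beta)=0$.
\end{lemma}

\proof
Take cut-off functions $\chi_R$ equal to 1 on the ball of radius $R$
about a fixed point, supported in the ball of radius $3R$, and with
gradient at most $1/R$. Then
$T(\chi_Rd\beta)=-T(d\chi_R\wedge\beta)$. The right side is bounded by a
constant times the mass of $T$ outside the ball of radius $R$, so it
tends to zero. Q.E.D.
\medskip

We use the following classical facts; see \cite[Ch.~III]{De} and
\cite{Ch}. Let $T$ be a closed positive current in an open subset of
$\C^m$.
\begin{itemize}
\item[(A)]
Let $|\cdot|_*$ be a Hermitian norm with K\"ahler form $\omega_*$. The
ratio $(\pi r^2)^{-1}T(\one_{\{|z-q|_*<r\}}\omega_*)$ is nondecreasing in
$r$. Its limit at $r=0$, the Lelong number $\nu(T,q)$, does not depend on
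the norm. It is additive and upper semicontinuous in $T$.
\item[(B)]
(Siu \cite{Siu}.) For $\nu>0$ the set $\{q:\nu(T,q)\ge\nu\}$ is closed
and analytic of dimension at most one. If it contains $\supp T$, then
$T=\sum c_j[X_j]$, a locally finite sum of irreducible curves with
$c_j\ge\nu$.
\item[(C)]
(Bishop.) Let $X_k$ be closed analytic curves of bounded area in open
sets exhausting an open set $G$. Then a subsequence converges to a closed
analytic curve in $G$, possibly empty. The convergence holds in the
Hausdorff sense on compact sets, and also in the sense of currents, with
positive integer multiplicities.
\end{itemize}

\begin{prop}
\label{duality}
Let a symplectic form $\Omega$ tame $J$ on $M$, and give $M$ the metric
$\Omega(V,JV)$. Let $J$ be integrable near a point $o$, and let $0<a<b$.
If $B(a)$ does not embed symplectically in $(M,\Omega)$, then there is a
closed positive current $T$ with $T(\Omega)\le1$ and $\nu(T,o)\ge1/b$.
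\end{prop}

\proof
Take holomorphic coordinates $x$ centered at $o$ and a cut-off function
$\chi$ supported in the chart and equal to 1 near $o$. The form
$\gamma=dd^c(\chi\log|x|)$ on $M\setminus\{o\}$ is nonnegative near $o$.
Multiplying it by cut-off functions that increase to 1, we get smooth
compactly supported forms $\gamma_1\le\gamma_2\le\dots\le\gamma$. Each of
them vanishes near $o$, and $\gamma_k=\gamma$ outside a neighborhood that
shrinks to $o$. By the Lelong--Jensen formula,
\begin{equation}
\label{LJ}
T(\gamma_k)\to-\nu(T,o)
\end{equation}
for every closed positive $T$.

We claim that $\Omega+b\gamma_k+d\beta>0$ holds for no $k$ and no
compactly supported 1-form $\beta$. Suppose it does. Fix $a<a'<b$ and a
smooth radial plurisubharmonic function $f$ that equals $\log|x|$ for
$|x|\ge2$ and $a'|x|^2/(2b)+{\rm const}$ for $|x|\le1$. Put
$$
\Omega_\delta=\Omega+d\beta+
b\,dd^c\bigl(\chi\cdot(f(x/\delta)+\log\delta)\bigr).
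$$
For small $\delta$ the last term is at least $b\gamma_k$, so
$\Omega_\delta>0$. The segment from $\Omega$ to $\Omega_\delta$ consists
of symplectic forms, and $\Omega_\delta-\Omega$ has a compactly supported
primitive. By Moser's theorem $(M,\Omega_\delta)$ is symplectomorphic to
$(M,\Omega)$. As $\delta\to0$, the pull-back of $\Omega_\delta$ under
$x\mapsto\delta x$ converges smoothly on the closed unit ball to
$(a'/\pi)\omega_\st$. By Moser's argument again, $B(a)$ embeds in
$(M,\Omega_\delta)$ for small $\delta$. This contradiction proves the
claim.

Regard 2-forms as functions on the unit tangent bundle, so that $\Omega$
becomes the constant 1. Consider the space of continuous functions
vanishing at infinity. By the claim, its affine subspace
$\{b\gamma_k+d\beta\}$ misses the open convex set of functions that are
everywhere greater than $-1$. The Hahn--Banach theorem gives a separating
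measure. It is positive and annihilates all $d\beta$. After
normalization it defines a closed positive current $T_k$ with
$T_k(\Omega)=1$ and $bT_k(\gamma_k)\le-1$. Then
$bT_k(\gamma_j)\le-1$ for $j\le k$. By (\ref{LJ}), the limit of a
convergent subsequence has the required properties. Q.E.D.

\section{Stabilization}

Let $G$ and $r$ be as in Theorem \ref{curve}. Fix $b>a=\pi r^2$ and a
domain $U$ with $0\in U\Subset G$. We write $\omega$ for $\omega_\st$ on
$G$ and for its pull-backs.

\begin{lemma}
There is an $\omega$-compatible almost complex structure $J$ on $G$
which is standard on $U$ and whose metric is complete.
\end{lemma}

\proof
Let $f:G\to[0,\infty)$ be smooth and proper. Choose disjoint compact
intervals $I_k$ of regular values that lie above $f(\bar U)$ and tend to
infinity. Choose a smooth function $w\ge1$ on $\R$, with $w-1$ supported
in the interiors of the $I_k$, such that
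$\int_{I_k}w\ge\max_{f^{-1}(I_k)}|\nabla f|$. Multiply Euclidean lengths
by $w(f)$ in the direction $\nabla f$ and by $1/w(f)$ in the direction
$i\nabla f$, and keep them on the orthogonal complement. The new metric
is compatible with $\omega$. A path crossing $f^{-1}(I_k)$ has length at
least 1, so the metric is complete. Q.E.D.
\medskip

Let $F$ be a finite set of smooth $(0,1)$-forms with compact support in
$U\setminus\{0\}$. Put $M_F=G\times\C^F$, with coordinates $u_\alpha$,
$\alpha\in F$, on the second factor and with base point $o=(0,0)$. Give
$M_F$ the complete product metric. Let $J_F$ be the almost complex
structure whose $(1,0)$-forms are spanned by those of $(G,J)$ and by the
forms $du_\alpha-\alpha$. Thus
$$
\bar\partial u_\alpha=\alpha.
$$
The structure $J_F$ is standard over a neighborhood of $0\in G$. For
$F\subset F'$ the projection $p:M_{F'}\to M_F$ is holomorphic.

By (\ref{types}), for small $\delta_F>0$ the form
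$\Omega_F=\omega+\delta_F\sum\omega_{u_\alpha}$ tames $J_F$, and
$\Omega_F(V,J_FV)$ is uniformly comparable to $|V|^2$. Rescaling the
$u_\alpha$ identifies $(M_F,\Omega_F)$ with the standard $G\times\C^F$.
Hence it contains no symplectic $B(a)$.

\begin{lemma}
\label{energy}
Let $T$ be a closed positive current on $M_F$.
\begin{itemize}
\item[(i)]
If $v=u_\alpha-f$ with $f\in C_c^\infty(G)$, then $T(\omega_v)=0$ and
$\|dv\|_T^2=2\|\bar\partial v\|_T^2$. In particular
$T(\Omega_F)=T(\omega)$, and the mass of $T$ is at most $C_FT(\omega)$.
\item[(ii)]
For $F_0\subset F$ the current $p_*T$ on $M_{F_0}$ is closed and
positive, and $\nu(p_*T,o)\ge\nu(T,o)$.
\end{itemize}
\end{lemma}

\proof
(i) Apply Lemma \ref{stokes} to $v\,d\bar v$ and use (\ref{types}).

(ii) Positivity is clear, and closedness follows from Lemma
\ref{stokes}. Let $x$ be the coordinates on $M_{F_0}$ and $u$ the
remaining ones. For small $\rho$ and every $\kappa>0$, fact (A) for the
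norm $(|x|^2+\kappa|u|^2)^{1/2}$ gives
$$
\pi\rho^2\nu(T,o)\le(p_*T)(\one_{\{|x|<\rho\}}\omega_\st)+C\kappa.
$$
Let $\kappa\to0$ and then $\rho\to0$. Q.E.D.

\begin{definition}
A coherent family consists of closed positive currents $T_F$ on $M_F$,
one for every $F$, such that $p_*T_{F'}=T_F$ whenever $F\subset F'$.
\end{definition}

\begin{prop}
\label{family}
There exist a number $\nu\ge1/b$ and a coherent family $(T_F)$ such that
\begin{itemize}
\item[(i)] $T_F(\omega)=1$ and $\nu(T_F,o)\ge\nu$ for all $F$;
\item[(ii)] every coherent family $(S_F)$ with $S_F\le T_F$ for all $F$
is a constant multiple of $(T_F)$.
\end{itemize}
\end{prop}

\proof
Let $\cal K$ be the set of families of closed positive currents with
$T_\emptyset(\omega)\le1$ and $p_*T_{F'}\le T_F$ for $F\subset F'$. These
inequalities are preserved under limits, and Lemma \ref{energy}(i) bounds
the mass of each $T_F$. Hence $\cal K$ is convex and compact in the
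product topology. The function $\inf_F\nu(T_F,o)$ is upper semicontinuous
on $\cal K$. It is also affine, since by Lemma \ref{energy}(ii) it is the
limit of a decreasing net of affine functions. By Bauer's maximum
principle it attains its maximum $\nu$ at an extreme point $(T_F)$.

For a given $F_0$ take the current on $M_{F_0}$ provided by Proposition
\ref{duality}. Its projections for $F\subset F_0$, together with the zero
current for all other $F$, form an element of $\cal K$. Thus the closed
subsets $\{\nu(T_F,o)\ge1/b\}$ of $\cal K$ have the finite intersection
property. It follows that $\nu\ge1/b$.

Let $T'_F$ be the limit of the decreasing net $p_*T_{F'}$, $F'\supset F$.
Then $(T'_F)\in\cal K$, and $\nu(T'_F,o)\ge\nu$ by semicontinuity. If
$T'_\emptyset(\omega)<1$, a multiple of this family would contradict the
maximality of $\nu$. Hence $T_F(\omega)=1$ for all $F$. The closed
positive current $T_F-p_*T_{F'}$ therefore vanishes on $\omega$, so it is
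zero by Lemma \ref{energy}(i). This proves coherence and (i).

In (ii) put $c=S_\emptyset(\omega)$. If $c=0$ or $c=1$, apply Lemma
\ref{energy}(i) to $S_F$ or to $T_F-S_F$. Otherwise $(T_F)$ is a convex
combination of the elements $(S_F/c)$ and $((T_F-S_F)/(1-c))$ of
$\cal K$, and extremality applies. Q.E.D.
\medskip

We fix this family and put $T=T_\emptyset$. Property (ii) will be used
in the following form.

\begin{lemma}
\label{split}
Let $F_k=\{\alpha_k\}$, and let $\Theta_k:M_{F_k}\to[0,1]$ be smooth
functions, each with bounded differential, such that
$\|d\Theta_k\|_{T_{F_k}}\to0$. Then a subsequence of the currents
$p_*(\Theta_kT_{F_k})$ on $G$ converges to $cT$ for a constant $c\ge0$.
\end{lemma}

\proof
Consider the currents $S^k_F=p_*(\Theta_kT_{F\cup F_k})$ on $M_F$. They
satisfy $0\le S^k_F\le T_F$ and $p_*S^k_{F'}=S^k_F$. For a test 1-form
$\beta$ on $M_F$, Lemma \ref{stokes} and coherence give
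$$
|S^k_F(d\beta)|=|T_{F\cup F_k}(d\Theta_k\wedge\beta)|
\le\|d\Theta_k\|_{T_{F_k}}\|\beta\|_{T_F}\to0.
$$
Pass to a subsequence for which $S^k_\emptyset$ converges, and take a
cluster point $(S_F)$ in the product topology. Every $S_F$ is closed.
Since $S^k_{F'}\le T_{F'}$, no mass escapes to infinity, and so
$p_*S_{F'}=S_F$. Now apply Proposition \ref{family}(ii). Q.E.D.

\section{Proof of the main result}

We show that every atom of a generic slice of $T$ has mass at least
$\nu$, and that the slice consists of atoms. Fix a Euclidean ball
$D\Subset U\setminus\{0\}$ of diameter less than 1. Let $\sigma$ be the
measure $\varphi\mapsto T(\varphi\omega)$ on $D$. Call $t\in\C$
{\it good} if $\sigma\{|z_1-t|<\rho\}\le C\rho^2$ for some $C$ and all
$\rho>0$. By Lebesgue's differentiation theorem almost every $t$ is good.
Fix a good $t$ and put $\lambda=z_1-t$. Summation over dyadic annuli
gives, for $0<\rho\le1$,
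\begin{equation}
\label{dyadic}
\int_{|\lambda|<\rho}\frac{d\sigma}{|\lambda|}\le C\rho,\qquad
\int\frac{d\sigma}{\max(|\lambda|,\rho)^2}\le C\log\frac2\rho .
\end{equation}

By a {\it kernel of size} $\rho$ we mean a form
$\delta=dd^c\ell(\lambda)$, where $\ell$ is a smooth radial subharmonic
function on $\C$ equal to $\log|\zeta|$ for $|\zeta|\ge\rho$. Such a
function satisfies $|\nabla\ell|\le1/|\zeta|$. For two kernels of size
$\rho$ and $\varphi\in C_c^\infty(D)$ we have
$T(\varphi(\delta-\delta'))=-T(d\varphi\wedge d^c(\ell-\ell'))$. Hence by
(\ref{dyadic}) there is a positive measure $s_t$ on $D\cap\{\lambda=0\}$
such that
\begin{equation}
\label{slice}
|T(\varphi\delta)-s_t(\varphi)|\le C\rho\max|\nabla\varphi|
\end{equation}
for all kernels of size $\rho$. By bounded convergence (\ref{slice}) also
holds for
$\delta=(\pi\rho^2)^{-1}\one_{\{|\lambda|<\rho\}}\omega_\lambda$. Thus
$s_t$ is the usual slice of $T$. The integral of $s_t(\varphi)$ over
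$t\in\C$ equals $T(\varphi\,\omega_{z_1})$; see \cite[4.3]{Fe}.

\begin{prop}
\label{poles}
Let $\varphi,\chi\in C_c^\infty(D)$ take values in $[0,1]$, with $\chi=1$
near $\supp\varphi$. If $s_t(\varphi)>0$, then $s_t(\chi)\ge\nu$.
\end{prop}

\proof
The idea is to adjoin a function $u$ with principal part
$\varphi/\lambda$. Its poles have mass at most $s_t(\chi)$, whereas its
zero at $o$ has mass at least $\nu$.

{\it Step 1. The function $u$.}
Fix a smooth radial subharmonic function $\ell$ which is constant for
$|\zeta|\le1/2$ and equals $\log|\zeta|$ for $|\zeta|\ge1$. Put
$\ell_\rho(\zeta)=\ell(\zeta/\rho)+\log\rho$ and
$\delta_\rho=dd^c\ell_\rho(\lambda)$. Let $\eps\to0$; constants below do
not depend on $\eps$. Put
$$
L=-\ell_\eps(0)=\log(1/\eps)+O(1),\qquad \eta_0=e^{-\sqrt L}.
$$
Choose a smooth function $k=k(\lambda)$ that equals $1/\lambda$ for
$|\lambda|\ge\eps/2$ and satisfies $|k|\le C/\max(|\lambda|,\eps)$. Set
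$$
\alpha=\varphi\,\bar\partial k,\qquad u=u_\alpha,\qquad
v=u-\varphi k,\qquad \psi=1+\chi\,\ell_\eps(\lambda)/L .
$$
We work on $M_{\{\alpha\}}=G\times\C$ with the current
$T_\eps=T_{\{\alpha\}}$ and its norm $\|\cdot\|$. On forms pulled back
from $G$ it agrees with $T$.

We have $0\le\psi\le1$ and $\psi=0$ on $\supp\alpha$. Hence $u$ is
holomorphic on $\{\psi>0\}$. Also
$\bar\partial v=-k\,\bar\partial\varphi$. Lemma \ref{energy}(i) and
(\ref{dyadic}) give
\begin{equation}
\label{energies}
\|dv\|^2\le CL,\qquad \|d\psi\|^2\le C/L .
\end{equation}
Furthermore,
\begin{equation}
\label{ddpsi}
L\,dd^c\psi=\chi\delta_\eps+R_\eps,
\end{equation}
where $R_\eps$ collects the terms containing derivatives of $\chi$. This
form vanishes on $\supp\varphi$. Its coefficients are $O(1/|\lambda|)$,
so they are bounded in $L^1(\sigma)$.

{\it Step 2. The degree of $u$.}
We claim that, uniformly in $\eta\in[\eta_0,1]$,
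\begin{equation}
\label{degree}
\frac1{\pi\eta^2}\,T_\eps(\psi\,\one_{\{|u|<\eta\}}\,\omega_u)
\le s_t(\chi)+o(1).
\end{equation}
Let $f_1$ be any smooth radial subharmonic function on $\C$ equal to
$\log|\zeta|$ outside a compact set. Put $f=f_1(u/\eta)+\log\eta$ and
$g=\ell_L(v)$. Up to uniformly bounded errors,
$$
f=\log\max(|u|,\eta),\qquad g=\log\max(|v|,L).
$$
Thus $f-g$ is a bounded function, and $f-g\le L+C$ everywhere. Outside
$\supp\varphi$ we have $u=v$, whence $|f-g|\le C\sqrt L$ there. By
(\ref{energies}), $\|dg\|^2\le CL^{-2}\|dv\|^2\le C/L$. Integrating by
parts twice with Lemma \ref{stokes} and using (\ref{ddpsi}), we obtain
\begin{align*}
T_\eps(\psi\,dd^cf)
&=-T_\eps(d\psi\wedge d^cg)+T_\eps((f-g)\,dd^c\psi)\\
&\le C/L+(1+C/L)\,T(\chi\delta_\eps)+C/\sqrt L
= s_t(\chi)+o(1).
\end{align*}
On $\{\psi>0\}$ the form $dd^cf$ is the pull-back of $dd^cf_1\ge0$ by the
holomorphic function $u/\eta$. For any $\kappa>0$ we can choose $f_1$
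with $dd^cf_1\ge(1-\kappa)\omega_\st/\pi$ on $\D$. This proves
(\ref{degree}).

{\it Step 3. The set $\{|u|\le\eta_0\}$ carries little mass.}
Choose a smooth function $\theta_1$ of $|u|$, with values in $[0,1]$,
equal to 1 for $|u|\le\eta_0$ and to 0 for $|u|\ge1$, and such that
$|d\theta_1|\le C|du|/(|u|\sqrt L)$. Cover $\{\eta_0\le|u|<1\}$ by
$O(\sqrt L)$ annuli $\{\eta/2\le|u|<\eta\}$ and apply (\ref{degree}) to
each. This gives $\|\psi\,d\theta_1\|^2\le C/\sqrt L$. Choose likewise a
function $\theta_2$ of $|v|$, equal to 1 for $|v|\le L$ and to 0 for
$|v|\ge2L$, with $|d\theta_2|\le C|dv|/L$. By (\ref{energies}) the
product $\Theta=\psi\theta_1\theta_2$ satisfies
$$
\|d\Theta\|^2\le C/\sqrt L .
$$
By Lemma \ref{split}, $p_*(\Theta T_\eps)\to cT$ along a sequence
$\eps\to0$. We show that $c=0$.

Put $\rho'=L^{-2}$. On the support of $\delta_{\rho'}$ we have
$|k|\ge L^2$. Where $\Theta\ne0$ we have $\varphi|k|=|u-v|\le3L$. Hence
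$\Theta\varphi\le3/L$ on that support, and
$T_\eps(\Theta\varphi\delta_{\rho'})\le C/L$. For a fixed small $\rho$,
Lemma \ref{stokes} and (\ref{dyadic}) give
\begin{align*}
|T_\eps(\Theta\varphi(\delta_\rho-\delta_{\rho'}))|
&=|T_\eps((\varphi\,d\Theta+\Theta\,d\varphi)\wedge
d^c(\ell_\rho(\lambda)-\ell_{\rho'}(\lambda)))|\\
&\le C\|d\Theta\|\sqrt{\log L}+C\rho .
\end{align*}
In the limit $\eps\to0$ we get $c\,T(\varphi\delta_\rho)\le C\rho$, with
$C$ independent of $\rho$. Letting $\rho\to0$ gives
$c\,s_t(\varphi)=0$. Thus $c=0$.

{\it Step 4. The zero at $o$.}
Fix $\rho$ such that $\{|z|\le\rho\}\subset U\setminus\bar D$. Over this
ball the structure is standard, $\psi=1$, and $v=u$. Hence $\Theta=1$
there when $|u|\le\eta_0$. Fact (A) for the ellipsoid
$|z|^2/\rho^2+|u|^2/\eta_0^2<1$ yields
$$
\nu\le\nu(T_\eps,o)\le
\frac1{\pi\rho^2}\,T_\eps(\Theta\,\one_{\{|z|<\rho\}}\,\omega)+
\frac1{\pi\eta_0^2}\,T_\eps(\psi\,\one_{\{|u|<\eta_0\}}\,\omega_u).
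$$
The first term tends to zero by Step 3. The second is at most
$s_t(\chi)+o(1)$ by (\ref{degree}). Q.E.D.

\begin{cor}
\label{chain}
In $U$ we have $T=\sum c_j[X_j]$, where the $X_j$ are irreducible closed
analytic curves and $c_j\ge\nu$.
\end{cor}

\proof
The current $T$ has no mass at the point 0. By (B) it therefore suffices
to find, in every ball $D$ as above that meets $\supp T$, a point $q$
with $\nu(T,q)\ge\nu$. After permuting the coordinates, we have
$s_t\ne0$ for some good $t$. Let $q\in D$ lie in the support of $s_t$.
Proposition \ref{poles}, with $\supp\chi$ shrinking to $q$, shows that
$s_t(\{q\})\ge\nu$.

Fix $\kappa\in(0,1)$. For small $R$ take $\varphi$ with values in
$[0,1]$, supported in $\{|z-q|<R\}$, with $\varphi(q)=1$ and
$|\nabla\varphi|\le2/R$. By (\ref{slice}) with $\rho=\kappa R$,
$$
T(\varphi\,\one_{\{|\lambda|<\kappa R\}}\,\omega_\lambda)
\ge\pi\kappa^2R^2(\nu-C\kappa).
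$$
The set $\{|\lambda|<\kappa R,\ |z-q|<R\}$ lies in the ball of radius
$R\sqrt{1+\kappa}$ about $q$ for the norm
$|w|_*^2=\kappa^{-2}|w_1|^2+\kappa\sum_{j>1}|w_j|^2$. Letting $R\to0$ in
(A) gives $\nu(T,q)\ge(\nu-C\kappa)/(1+\kappa)$. Now let $\kappa\to0$.
Q.E.D.
\medskip

\noindent
{\bf Proof of Theorem \ref{curve}.}
Since $\nu(T,0)>0$, one of the curves in Corollary \ref{chain}, say $X$,
contains the origin. We have $\nu E(X)\le T(\omega)=1$, so $E(X)\le b$.

Suppose $X$ has positive genus. Then it contains two loops that cross
transversally exactly once and avoid both 0 and the singular points of
$\supp T\cap U$. Pull their Poincar\'e duals back to a tubular
neighborhood and cut them off away from $\supp T$. We obtain real 1-forms
$\zeta_1,\zeta_2$ with compact support in $U\setminus\{0\}$, closed near
$\supp T$, and such that $T(\zeta_1\wedge\zeta_2)>0$. Put
$\zeta=\zeta_1-i\zeta_2$ and $\alpha=\zeta^{0,1}$. The form
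$\beta=du_\alpha-\zeta$ has type $(1,0)$ on $M_{\{\alpha\}}$. By Lemma
\ref{stokes}, the terms of $\beta\wedge\bar\beta$ containing $du_\alpha$
or $d\bar u_\alpha$ integrate to zero. Hence
$$
0\le T_{\{\alpha\}}\bigl(\tfrac i2\beta\wedge\bar\beta\bigr)
=T\bigl(\tfrac i2\zeta\wedge\bar\zeta\bigr)
=-T(\zeta_1\wedge\zeta_2)<0,
$$
a contradiction.

Finally let $U$ exhaust $G$ and let $b$ decrease to $\pi r^2$. By (C) a
subsequence of the curves just found converges to a curve
$Z\in{\cal O}^1_0(G)$ with $E(Z)\le\pi r^2$. If a component of $Z$ had
positive genus, we could construct $\zeta_1,\zeta_2$ as above for the
limit current. These forms would be closed on all but finitely many
curves of the subsequence. Those curves have genus zero, so the integral
of $\zeta_1\wedge\zeta_2$ over them would vanish, which is impossible.
Any component of $Z$ through 0 is the desired curve. Q.E.D.

\section{A ball with a bridge}

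Let $N$ and $n$ be as in Theorem \ref{counter}. Write
$z=(z_1,z')\in\C\times\C^{n-1}$. On $\{z_1\ne0\}$ we use the coordinates
$$
h=\pi|z|^2,\qquad \theta=\frac{\arg z_1}{2\pi},\qquad
x=e^{-2\pi i\theta}z' .
$$
In them $\omega_\st=dh\wedge d\theta+\omega_x$, where $\omega_x$ is the
standard form in $x\in\C^{n-1}$.

Put $m=2^{N+1}\le n$ and $\rho=1/20$. Let $I:\C^{n-1}\to\C^{n-1}$ change
the signs of the first $m-1$ coordinates. Let $\Sigma$ be the sphere of
radius $\rho$ about 0 in $\R^{2N+1}\subset\C^{m-1}\subset\C^{n-1}$, and
let $q(x)$ be the distance from $x$ to $\Sigma$. On
$$
W=\{(h,\theta,x):1/2<h<7/2,\ |\theta|<1/4,\ q(x)<\rho\}
$$
the map $g(h,\theta,x)=(4-h,-\theta,Ix)$ is a symplectic involution
without fixed points. The part $\{h<3/2\}$ of $W$ is an open subset of
$B(3/2)$. Glue $B(3/2)$ to $W$ along this part, and use $g$ to glue a
second copy along $\{h>5/2\}$. The involution extends to the result and
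exchanges the two balls. The quotient $M$ is a symplectic manifold
containing $B(3/2)$. It also contains the isotropic submanifold
$$
K=\{1\le h\le3,\ \theta=0,\ x\in\Sigma\}/g
$$
of dimension $d=2N+1$, whose boundary lies on the sphere $\{h=1\}$. For
$N=0$ it is an arc joining two Hopf circles.

\begin{lemma}
\label{flat}
A neighborhood of $\bar B(1)\cup K$ in $M$ embeds symplectically in
$\C^n$ by a map which is the identity near $\bar B(1)$.
\end{lemma}

\proof
The part $K\cap\bar B(5/4)$ lies in $\R^n$. Its inclusion extends to a
smooth embedding $j:K\to\R^n$ that sends the rest of $K$ outside
$\bar B(5/4)$. For $N=0$ take a planar arc. For $N\ge1$ use general
position: $n\ge2d+1$, and the complement of a ball in $\R^n$ is
$(n-2)$-connected. The embedding $j$ is isotropic in $\C^n$.

Next we trivialize $TM|_K$. Identify the $(h,\theta)$-plane with $\C$.
Then $dg$ is $-1$ on $\C^m$ and $1$ on $\C^{n-m}$. Since $2^N$ divides
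$m$, there are anticommuting Hermitian involutions
$\gamma_1,\dots,\gamma_d$ of $\C^m$ (Clifford matrices). Choose a smooth
function $w(h)$ that vanishes for $h\le3/2$ and satisfies
$w(4-h)=\pi-w(h)$. For $x\in\Sigma$ the matrix
$$
\Gamma(h,x)=\cos w(h)+i\rho^{-1}\sin w(h)\sum_{l=1}^d x_l\gamma_l
$$
is unitary, and $\Gamma(4-h,-x)=-\Gamma(h,x)$. Hence $\Gamma\oplus1$
descends to a symplectic trivialization of $TM|_K$. Over $K\cap B(3/2)$
it differs from the standard trivialization by the Jacobian of the
coordinates $(h,\theta,x)$. This Jacobian is defined on a contractible
set. So we can deform the trivialization to make it standard over
$K\cap\bar B(5/4)$.

The trivialization and $dj$ give two isotropic monomorphisms
$TK\to\C^n$ that agree near the boundary of $K$. The space of isotropic
$d$-frames retracts to $U(n)/U(n-d)$, which is $2(n-d)$-connected, and
$2(n-d)\ge d$. Thus the two monomorphisms are homotopic relative to a
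neighborhood of the boundary. Lifting the homotopy to the symplectic
group, we extend $dj$ to a symplectic bundle isomorphism
$TM|_K\to T\C^n|_{j(K)}$ equal to the identity near $\bar B(1)$.

Extend $j$ to a diffeomorphism of a neighborhood of $\bar B(1)\cup K$
which has this differential along $K$ and is the identity near
$\bar B(1)$. The two symplectic forms then agree along $K$ and near
$\bar B(1)$. The Moser--Weinstein argument (see \cite{McS1}) makes the
map symplectic without changing it near $\bar B(1)$. Q.E.D.
\medskip

For small $\kappa\in(0,\rho)$ and $\delta\ge0$ put
$e(x)=\frac\pi{32}\min(q(x),\kappa)^2$ and
$$
B^+=\{h<1+e(x)\},\qquad
P_\delta=\{(h,\theta,x)\in W:q(x)<\kappa,\ |\theta|<\delta+e(x)\}.
$$
On $\{z_1=0\}$ we take $e=\pi\kappa^2/32$. Define
$$
\widetilde G_\delta=B^+\cup P_\delta\cup gB^+,\qquad
G_\delta=\widetilde G_\delta/g .
$$
We fix $\kappa$ so small that, for all small $\delta>0$, Lemma
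\ref{flat} realizes $G_\delta$ as a bounded domain in $\C^n$ containing
$B^+$ in its standard position. All these domains contain the open set
$G_0$. The next proof starts from the equality case of Lelong's
inequality, as do the arguments for the real bidisc in \cite{SuTu,Wo}.

\begin{prop}
\label{large}
There is $\eta>0$ such that $\pi\,\rh(G_\delta)^2\ge1+\eta$ for all small
$\delta>0$.
\end{prop}

\proof
Otherwise there are $\delta_k>0$ and
$X_k\in{\cal O}^1_0(G_{\delta_k})$ with $E(X_k)\to1$. By (C) we may
assume that $X_k\cap G_0$ converges. The limit passes through 0 and has
mass at most 1. Since $B(1)\subset G_0$, it is a linear disc
$X\subset B(1)$ with multiplicity one. This disc is closed in $G_0$, so
its boundary circle misses $B^+$. Hence
$X\setminus\{0\}=\{0<h<1,\ x=\sqrt h\,s\}$ for some $s\in\Sigma$.

Fix $h_0\in(1/2,1)$ with $(1-\sqrt{h_0})\rho<\kappa/2$. The set
$$
Q=\{h_0\le h\le4-h_0,\ \theta=0,\ q(x)\le\kappa/2\}/g
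$$
is a compact hypersurface with corners, contained in every
$G_{\delta_k}$. Its boundary $S$ consists of the face $\{h=h_0\}$, which
lies in $B(1)$, and the face $\{q=\kappa/2\}$, on which $e>0$. Thus
$S\subset G_0$. The disc $X$ meets $S$ only at the point
$(h_0,0,\sqrt{h_0}\,s)$, and it does so transversally. Since the limit
has multiplicity one, near this point the $X_k$ are graphs converging
smoothly to $X$. So for large $k$ the curve $X_k$ meets $S$ transversally
in exactly one point. But $X_k$ is a locally finite cycle in
$G_{\delta_k}$, and $S$ bounds there modulo 2. Their intersection number
must be even, a contradiction. Q.E.D.
\medskip

Put $b=2+32\delta$. Let $\CP^n(b)$ be the symplectic quotient of the
sphere $\{\pi|Z|^2=b\}\subset\C^{n+1}$; its lines have area $b$. We
identify $B(b)$ with $\{Z_0\ne0\}$ by
$z\mapsto[\sqrt{(b-h)/\pi}:z]$. Consider the involution
$$
\tau[Z_0:Z_1:Z']=[Z_1:Z_0:IZ'].
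$$

\begin{prop}
\label{cover}
For small $\delta>0$ there is a smooth family of symplectic embeddings
$H_s:\widetilde G_\delta\to\CP^n(b)$, $s\in\Sigma$, such that
$H_{-s}\circ g=\tau\circ H_s$ and $H_s(0)=[1:0:\dots:0]$.
\end{prop}

\proof
We begin with the ball. Take the linear function of $x$ whose
Hamiltonian flow at time one is $x\mapsto x-s$. Multiply it by a cut-off
function of $(h,|x|)$ which has compact support in $\{h>\pi|x|^2\}$ and
equals 1 near $\{1/2\le h\le3/2,\ |x|\le3\rho\}$. The time-one map
$\Phi_s$ preserves $h$. On $\{1/2\le h\le3/2,\ |x|\le2\rho\}$ it is
$(h,\theta,x)\mapsto(h,\theta,x-s)$, and there
$e(x)\le\pi|x-s|^2/32$. All other points with $1\le h\le3/2$ are mapped
into $\{|z'|>\rho\}$. Hence
$$
\Phi_s(B^+)\subset A:=\{z\in B(3/2):h<1+\pi|z'|^2/4\}.
$$
On $A$ we have $|Z_1|<|Z_0|$, so $A\cap\tau A=\emptyset$. Put
$H_s=\Phi_s$ on $B^+$ and $H_s=\tau\circ\Phi_{-s}\circ g$ on $gB^+$.

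For the bridge we use the following maps. Given a function $f(h,r)$ with
$f_h>0$, put $r=\pi|x|^2$ and
\begin{equation}
\label{stretch}
t=f(h,r),\qquad \vartheta=\theta/f_h,\qquad
y=e^{-2\pi i\vartheta f_r}x .
\end{equation}
The map $(h,\theta,x)\mapsto(t,\vartheta,y)$ is injective. It is also
symplectic: if $\Lambda_x$ and $\Lambda_y$ are the radial primitives of
$\omega_x$ and $\omega_y$, then
$$
-\vartheta\,dt+\Lambda_y=-\theta\,dh+\Lambda_x-d(r\vartheta f_r).
$$
In particular, $f=h-(b+r)/2$ gives a symplectic chart
$\{2|t|<b-\pi|y|^2,\ |\vartheta|<1/2\}$ of $\CP^n(b)$. Its point
$(t,\vartheta,y)$ is
$$
\bigl[\,|Z_0|e^{-\pi i\vartheta}:|Z_1|e^{\pi i\vartheta}:y\,\bigr],
\qquad \pi(|Z_1|^2-|Z_0|^2)=2t .
$$
Thus $\tau(t,\vartheta,y)=(-t,-\vartheta,Iy)$ in this chart.

Now choose a smooth $f$ on $[1/2,7/2]\times[0,1/10]$ such that
$$
f=h-\frac{b+r}2\ \mbox{ for }h\le1+\frac r4,\qquad
f(4-h,r)=-f(h,r),\qquad f_h\ge4\delta+\frac r8 .
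$$
This is possible because $f$ has to increase by $16\delta+r/4$ on the
interval $[1+r/4,2]$, whose length is at most 1. On $P_\delta$ define
$H_s$ by applying (\ref{stretch}) to $(h,\theta,x-s)$ and reading the
result in the above chart. Here $r=\pi|x-s|^2<1/10$, so
$2|t|\le b+r-1<b-r$. Also $|\theta|<\delta+r/32$, so $|\vartheta|<1/4$.
Hence the image does lie in the chart. The symmetry of $f$ and the
equality $Is=-s$ give $H_{-s}\circ g=\tau\circ H_s$ on $P_\delta$.

At points of $P_\delta$ with $h<1+r/4$ this map equals $\Phi_s$. So the
definitions agree on $P_\delta\cap B^+$, and by symmetry on
$P_\delta\cap gB^+$. It remains to check injectivity across the three
pieces. The two balls have disjoint images. If $z\in P_\delta$ and
$H_s(z)\in A$, then $f(h,r)<f(1+r/4,r)$. Hence $h<1+r/4$ and
$H_s(z)=\Phi_s(z)$. As $\Phi_s$ is injective on $B(3/2)$, no other point
of $B^+$ has the same image. The case of $gB^+$ is symmetric. Q.E.D.
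\medskip

For $N=0$ the next lemma is Gromov's two-ball theorem. The general case
combines his proof with a count of curves in families; for such counts
see \cite{LeOn}, and for families of balls see \cite{BrCa}. We let $\tau$
act on $\CP^n(b)\times\C^N$ through the first factor, and put
$p=[1:0:\dots:0]$.

\begin{lemma}
\label{two}
Let $j_s:\bar B(a)\to\CP^n(b)\times\C^N$, $s\in\Sigma$, be a smooth
family of symplectic embeddings with $j_s(0)=(p,0)$. If the images of
$j_s$ and $\tau\circ j_{-s}$ are disjoint for every $s$, then $2a\le b$.
\end{lemma}

\proof
Replace $\C^N$ by a large flat torus, and let $Y$ be the resulting closed
manifold. Consider smooth families $(J_s)_{s\in\Sigma}$ of tame almost
complex structures on $Y$ with $J_{-s}=\tau_*J_s$. Let $\cal M$ be the
space of tuples $(s,u,\zeta_1,\zeta_2)$ modulo reparametrization, where
$u$ is a $J_s$-holomorphic sphere in the class of a line and
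$\zeta_1,\zeta_2\in\CP^1$ may coincide.

The class of a line has the least positive area among spherical classes.
Hence all these spheres are simple and $\cal M$ is compact. The antipodal
map acts freely on $\Sigma$, so the usual transversality theory applies
\cite[Ch.~3, 5]{McS2}. For a generic family $\cal M$ is a closed
manifold, and a generic path between two regular families gives a compact
cobordism. The evaluation map
$$
{\rm ev}(s,u,\zeta_1,\zeta_2)=(s,u(\zeta_1),\tau u(\zeta_2))
\in\Sigma\times Y\times Y
$$
intertwines the free involutions
$(s,u,\zeta_1,\zeta_2)\mapsto(-s,\tau u,\zeta_2,\zeta_1)$ and
$(s,y_1,y_2)\mapsto(-s,y_2,y_1)$. We pass to the quotients. There ev
represents a homology class modulo 2 which does not depend on the regular
family.

Let $s'\in\R^{2N}=\C^N$ be obtained from $s$ by dropping the last
coordinate. The cycles
$$
C_\eps=\{(s,(p,\eps s'),(p,-\eps s')):s\in\Sigma\}
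$$
descend to homologous cycles in the quotient. The constant family given
by the standard structure is regular, and its spheres are lines with a
constant torus component. For small $\eps>0$, its evaluation map meets
$C_\eps$ only when $s'=0$ and the line passes through $p$ and $\tau p$.
This is a single point of the quotient. Near it ev is a diffeomorphism
onto the locus where the two torus components agree, and
$s\mapsto2\eps s'$ is a local diffeomorphism. So the intersection is
transversal, and the intersection number is odd. Therefore ev meets $C_0$
for every regular family, and by compactness for every family.

Since the two balls are disjoint and the space of tame linear structures
is contractible, there is a family for which every $j_s$ is
$J_s$-holomorphic. Then $\tau\circ j_{-s}$ is $J_s$-holomorphic as well.
For some $s$, a $J_s$-holomorphic sphere of area $b$ passes through the
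centers of both balls. By Lelong's inequality it has area at least $a$ in
each of them. Q.E.D.
\medskip

\noindent
{\bf Proof of Theorem \ref{counter}.}
Suppose that $\bar B(a)$ embeds symplectically in $G_\delta\times\C^N$.
After a Hamiltonian isotopy the center goes to the origin. Lift the
embedding to $j:\bar B(a)\to\widetilde G_\delta\times\C^N$ with
$j(0)=0$. The images of $j$ and $(g\times{\rm id})\circ j$ are disjoint.
Put $j_s=(H_s\times{\rm id})\circ j$. By Proposition \ref{cover},
$$
\tau\circ j_{-s}=(H_s\times{\rm id})\circ(g\times{\rm id})\circ j,
$$
so Lemma \ref{two} applies and $2a\le2+32\delta$. With $\eta$ from
Proposition \ref{large} and a small $\delta<\eta/16$, we conclude that
$$
\cG(G_\delta\times\C^N)\le1+16\delta<1+\eta\le\pi\,\rh(G_\delta)^2 .
$$
Q.E.D.

\end{document}
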